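\documentclass[12pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,cite}

\theoremstyle{definition}
\newtheorem{Theo}{Theorem}
\newtheorem{Lem}{Lemma}
\newtheorem{Cor}{Corollary}
\newtheorem{Remark}{Remark}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\bY}{\mathbf{Y}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\step}[1]{\medskip\noindent\underline{\textbf{#1}}\ }

\title{Secrecy Capacity of Degraded Broadcast Channels\\
with an Eavesdropper: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We revisit secure broadcasting from one transmitter to $K$ legitimate
receivers. Ekrem and Ulukus found the secrecy capacity region when the
receivers are degraded and the eavesdropper is more noisy than each of
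them. We give a short, self-contained proof of this theorem, for every
$K$ and with a common message. First, we obtain achievability from one
entropy estimate for a random list of words, which yields both
reliability and secrecy. Secondly, we obtain the converse from one
telescoping sum, which is the same for every receiver. Finally, we give
a short proof of their result on parallel degraded channels with two
receivers, using a single code and a different choice of auxiliary
random variables.
\end{abstract}

\section{Introduction}

Wyner \cite{Wyner} introduced the wiretap channel and solved it for a
degraded eavesdropper, and Csisz\'ar and K\"orner \cite{CK} removed the
degradedness assumption. In \emph{secure broadcasting}, a transmitter
serves several legitimate receivers and must hide all of their messages
from an external eavesdropper. The basic result for ordered receivers
is the main theorem of Ekrem and Ulukus \cite[Theorem~1]{EU}. It gives
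the secrecy capacity region for $K$ degraded receivers and a more noisy
eavesdropper. Our goal is to prove this theorem with as little
machinery as possible.

Reference \cite{EU} achieves the region by superposition coding with
dummy indices in every layer. It takes the decoding conditions as
standard, and it bounds the equivocation by combining an estimate from
\cite{Wyner} with a decoding argument for the eavesdropper. Its
converse has three separate calculations, for the first, the
intermediate and the last receivers. Each begins with the
Csisz\'ar--K\"orner sum identity and then inserts further nonnegative
terms.

Other proofs cover special cases. For a degraded eavesdropper,
\cite{BMK} treats two receivers, and \cite{CW} treats $K$ receivers,
with a bound for each receiver and an error analysis based on typical
sets. Reference \cite{BP} recovers the two-receiver case with a more
noisy eavesdropper from a general outer bound. The closest earlier
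simplification is due to Mansour, Schaefer and Boche \cite{MSB}, who
give a simpler converse for the degraded multi-receiver wiretap
channel.

In this paper, we prove both directions for the full model of
\cite{EU}. Our contributions are:
\begin{enumerate}
\item We derive achievability from a single estimate,
Lemma~\ref{lem:list}, applied to one layer of the code at a time. No
typical sets, error events or elimination of rates are needed, and no
coding theorem is quoted.

\item We nest the auxiliary random variables so that each one
determines the previous one. The converse then becomes the single line
(\ref{eq:converse}), valid for every receiver. It needs no sum
identity, and its Markov chain holds by construction.

\item We also reprove the entire secrecy capacity region of parallel
degraded channels with two receivers \cite[Theorems~4 and~5]{EU}. One
code replaces the three boundary surfaces used there, and the converse
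treats any number of sub-channels at once. The proof of the main
theorem does not depend on this part.
\end{enumerate}

The simplification lies in the analysis, and its ingredients have
earlier sources. For the main theorem, the code is that of \cite{EU},
the auxiliary variables are a nested form of theirs, and the accounting
of the leakage is Wyner's \cite{Wyner}. Telescoping in place of the sum
identity is due to Kramer \cite{Kramer}, and \cite{HK} applies it to
the single-user wiretap channel. Averaging the competing codewords by
Jensen's inequality appears in \cite{YAG} for decoding and in
\cite{Hayashi,HK} for secrecy, and we take the power bound on the
logarithm from \cite{Hayashi}. For parallel channels, the idea of
conditioning on the weaker outputs at all other positions was used by
Khisti and Liu \cite{KL} in a different problem. We assume only the
elementary properties of entropy, the inequalities of Fano and Jensen,
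and Carath\'eodory's theorem.

\section{Degraded Multi-receiver Wiretap Channels}
\label{sec:degraded}

We consider a memoryless channel $p(y_1,\ldots,y_K,z|x)$ on finite
alphabets, where user $k$ observes $Y_k$ and the eavesdropper observes
$Z$. Logarithms are to base 2. The users are degraded, i.e.,
\begin{align}
X\rightarrow Y_K\rightarrow\cdots\rightarrow Y_1 \label{eq:degraded}
\end{align}
and the eavesdropper is more noisy than the weakest user, i.e.,
\begin{align}
I(U;Y_1)\geq I(U;Z)\quad\text{whenever}\quad
U\rightarrow X\rightarrow (Y_1,Z) \label{eq:noisy}
\end{align}
Reference \cite{EU} writes (\ref{eq:noisy}) with a strict inequality;
we allow equality.

The messages $W_0,\ldots,W_K$ are independent, and $W_k$ is a uniform
string of $\lceil nR_k\rceil$ bits. A stochastic encoder maps them to
$X^n$, and user $k$ estimates $(W_0,W_k)$ from $Y_k^n$. A tuple of
nonnegative rates is achievable if there is a sequence of codes whose
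error probabilities vanish and for which
\begin{align}
\frac1n I(W_0,\ldots,W_K;Z^n)\rightarrow 0 \label{eq:secrecy}
\end{align}
Dropping messages cannot increase mutual information, so
(\ref{eq:secrecy}) is equivalent to the requirement in \cite{EU} that
every subset of the messages be secret. The secrecy capacity region is
the closure of the set of achievable tuples.

The following is \cite[Theorem~1]{EU}. We prove it in
Appendix~\ref{app:main}.

\begin{Theo}\label{thm:main}
Under (\ref{eq:degraded}) and (\ref{eq:noisy}), the secrecy capacity
region consists of the tuples $(R_0,\ldots,R_K)$ that satisfy
\begin{align}
R_0+\sum_{k=1}^{\ell}R_k\leq
\sum_{k=1}^{\ell}I(U_k;Y_k|U_{k-1})-I(U_\ell;Z),
\qquad \ell=1,\ldots,K \label{eq:region}
\end{align}
for some Markov chain
$U_1\rightarrow\cdots\rightarrow U_{K-1}\rightarrow X\rightarrow
(Y_1,\ldots,Y_K,Z)$, where $U_0$ is constant and $U_K=X$.
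\end{Theo}

\begin{Remark}
Define the secrecy rate of the $k$th layer by
\begin{align}
b_k=I(U_k;Y_k|U_{k-1})-I(U_k;Z|U_{k-1}) \label{eq:b}
\end{align}
The Markov chain gives $I(U_\ell;Z)=\sum_{k\leq\ell}I(U_k;Z|U_{k-1})$,
so the right hand side of (\ref{eq:region}) is $b_1+\cdots+b_\ell$. Our
converse yields the individual bounds $R_0+R_1\leq b_1$ and
$R_k\leq b_k$, $k\geq2$. Hence these bounds describe the same union.
\end{Remark}

A degraded eavesdropper satisfies (\ref{eq:noisy}). This gives
\cite[Corollary~1]{EU}, whose proof is in Appendix~\ref{app:cor}.

\begin{Cor}\label{cor:degraded}
If $X\rightarrow Y_K\rightarrow\cdots\rightarrow Y_1\rightarrow Z$,
then Theorem~\ref{thm:main} holds with the right hand side of
(\ref{eq:region}) replaced by
$\sum_{k=1}^{\ell}I(U_k;Y_k|U_{k-1},Z)$.
\end{Cor}

\section{Parallel Degraded Multi-receiver Wiretap Channels}
\label{sec:parallel}

We now consider two users and $M$ independent memoryless sub-channels.
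For $j\in\{1,2\}$, let $j'=3-j$ be the other user. The sub-channels are
partitioned into sets $\cG_1$ and $\cG_2$ such that
\begin{align}
X_l\rightarrow Y_{jl}\rightarrow Y_{j'l}\rightarrow Z_l,
\qquad l\in\cG_j \label{eq:parallel}
\end{align}
Each terminal observes its outputs in all sub-channels. Codes and
achievable rates are defined as in Section~\ref{sec:degraded}. For a
distribution $\prod_{l=1}^M p(u_l,x_l)$, let
\begin{align}
a_j=\sum_{l=1}^M I(U_l;Y_{jl}|Z_l),\qquad
c_j=\sum_{l\in\cG_j}I(X_l;Y_{jl}|U_l,Z_l)
\end{align}
The following is \cite[Theorem~5]{EU}, and the case $M=2$ gives
\cite[Theorem~4]{EU}. We prove it in Appendix~\ref{app:parallel}.

\begin{Theo}\label{thm:parallel}
Under (\ref{eq:parallel}), the secrecy capacity region consists of the
triples that satisfy
\begin{align}
R_0\leq a_j,\qquad R_0+R_j\leq a_j+c_j,\qquad
R_0+R_1+R_2\leq a_j+c_1+c_2,\qquad j=1,2 \label{eq:pregion}
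\end{align}
for some distribution $\prod_{l=1}^M p(u_l,x_l)$.
\end{Theo}

\begin{Remark}
The achievability proof in \cite{EU} splits the boundary into three
surfaces, following \cite{ElGamal}. We instead adjust the auxiliary
variables to the target rates. After that, only the point
$(\min\{a_1,a_2\},c_1,c_2)$ has to be achieved.
\end{Remark}

\section{Conclusions}

We gave a short proof of the secrecy capacity region of the degraded
multi-receiver wiretap channel with a more noisy eavesdropper. In both
directions, the argument is a single-user calculation repeated once per
layer. Lemma~\ref{lem:list} also gives the direct part for parallel
degraded channels with two users, whose converse needs only the chain
rule and Fano's inequality. We did not treat Theorems~2, 3 and~6 of
\cite{EU}, which concern other channel models.

\appendix
\section*{Appendices}

\section{Proofs of Theorem~\ref{thm:main} and
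Corollary~\ref{cor:degraded}}

\subsection{Proof of Theorem~\ref{thm:main}}
\label{app:main}

For random variables with
$(A,A',B)\rightarrow X\rightarrow(Y_1,\ldots,Y_K,Z)$, write
\begin{align}
J_k(A|B)=I(A;Y_k|B)-I(A;Z|B)
\end{align}
so that $b_k=J_k(U_k|U_{k-1})$. We have
\begin{align}
J_k(A|B)\geq0,\qquad J_k(A,A'|B)=J_k(A|B)+J_k(A'|A,B) \label{eq:J}
\end{align}
The inequality follows from (\ref{eq:degraded}) and (\ref{eq:noisy}),
applied given each value of $B$. The equality is the chain rule.

\subsubsection{Achievability}

The following lemma is the only coding estimate that we need.

\begin{Lem}\label{lem:list}
Fix a distribution $p(a,b,v)$ on finite sets and $\delta\in(0,1)$. For
each $n$, consider random words $A^n,B^n(1),\ldots,B^n(N),V^n$ and a
random index $\Lambda\in\{1,\ldots,N\}$ such that
\begin{enumerate}
\item[(i)] $(A^n,B^n(\Lambda),V^n)$ is i.i.d.\ according to $p$;
\item[(ii)] given $(\Lambda,A^n,B^n(\Lambda),V^n)$, each $B^n(m)$ with
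$m\neq\Lambda$ has distribution $\prod_i p(b_i|A_i)$.
\end{enumerate}
If $\log N\leq(1-\delta)nI(B;V|A)$, then
$H(\Lambda|A^n,B^n(1),\ldots,B^n(N),V^n)\rightarrow0$.
\end{Lem}

\begin{proof}
Let $I=I(B;V|A)$. If $I=0$, then $N=1$, so assume $I>0$. Put
\begin{align}
\rho_m=\prod_{i=1}^n\frac{p(V_i|A_i,B_i(m))}{p(V_i|A_i)},\qquad
g(s)=2^{s(1-\delta)I}\,
\E\left[\left(\frac{p(V|A)}{p(V|A,B)}\right)^{s}\right]
\end{align}
For $0<s\leq1$, the entropy $H$ in the statement satisfies
\begin{align}
H\leq\E\log\frac{\sum_m\rho_m}{\rho_\Lambda}
\leq\E\log\left(1+\frac{N}{\rho_\Lambda}\right)
\leq\frac{\log e}{s}\,g(s)^n
\end{align}
The first inequality bounds entropy by cross entropy, using the
distribution on indices proportional to $\rho_m$. The second is
Jensen's inequality, since by (ii) each $\rho_m$ with $m\neq\Lambda$
has conditional mean 1. The third follows from (i) and
$s\ln(1+t)\leq\ln(1+t^s)\leq t^s$. Finally, $g(0)=1$ and
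$g'(0)=-\delta I\ln2<0$, so $g(s)<1$ for small $s>0$.
\end{proof}

Fix a chain and a tuple satisfying (\ref{eq:region}), and fix
$\gamma\in(0,1)$. Since the secrecy capacity region is closed, it
suffices to achieve the rates $\gamma R_0,\ldots,\gamma R_K$. Let
$0<\delta<1-\gamma$.

\step{Codebook generation:}
Layer $k$ has a message index $S_k$ and a dummy index $D_k$. These are
bit strings of lengths
\begin{align}
\big\lfloor(1-\delta)nb_k\big\rfloor\qquad\text{and}\qquad
\big\lfloor(1-\delta)nI(U_k;Z|U_{k-1})\big\rfloor
\end{align}
respectively, where $b_k\geq0$ by (\ref{eq:J}). We write
$S^k=(S_1,\ldots,S_k)$, and similarly $D^k$. The codebook $\cC$ is a
tree whose root is the constant word $u_0^n$. Each word $u_{k-1}^n$ has
one child $u_k^n$ for every value of $(S_k,D_k)$, and the children are
drawn independently from $\prod_i p(u_{k,i}|u_{k-1,i})$.

\step{Encoding:}
Concatenate $W_0,\ldots,W_K$, append uniform random bits as needed, and
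cut the result into $S_1,\ldots,S_K$. By (\ref{eq:region}) and
$\gamma<1-\delta$, for large $n$ the string $S^j$ contains
$W_0,\ldots,W_j$ for every $j$. Choose $D^K$ uniformly at random,
follow the path that the indices select, and send its last word as
$X^n$.

Averaged over $\cC$, the words on this path and the channel outputs are
i.i.d.\ according to the fixed distribution. Given these and the
indices, every sibling of a word on the path still has the distribution
from which it was drawn. Thus, conditions (i) and (ii) of
Lemma~\ref{lem:list} hold for the two lists below, with $A=U_{k-1}$,
$B=U_k$, and any channel output as $V$.

\step{Decoding:}
Take as the list all children of the selected word $U_{k-1}^n$. For
$j\geq k$, we have
$\log N\leq(1-\delta)nI(U_k;Y_k|U_{k-1})
\leq(1-\delta)nI(U_k;Y_j|U_{k-1})$. The list and its parent are
determined by $(S^{k-1},D^{k-1},\cC)$, so the lemma gives
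$H(S_k,D_k|S^{k-1},D^{k-1},Y_j^n,\cC)\rightarrow0$. Summing over
$k\leq j$, we get
\begin{align}
H(S^j|Y_j^n,\cC)\rightarrow0,\qquad j=1,\ldots,K \label{eq:reliable}
\end{align}

\step{Equivocation calculation:}
Now take as the list only the children whose message index is $S_k$.
The lemma gives $H(D_k|S^k,D^{k-1},Z^n,\cC)\rightarrow0$. Summing over
$k$, we get $H(D^K|S^K,Z^n,\cC)\rightarrow0$. Therefore,
\begin{align}
I(S^K;Z^n|\cC)&=I(S^K,D^K;Z^n|\cC)-H(D^K)+H(D^K|S^K,Z^n,\cC)\nonumber\\
&\leq nI(X;Z)-(1-\delta)nI(X;Z)+K+o(1) \label{eq:leak}
\end{align}
where the first term is at most $I(X^n;Z^n)=nI(X;Z)$, and the second is
evaluated using $\sum_kI(U_k;Z|U_{k-1})=I(X;Z)$.

By (\ref{eq:reliable}) and (\ref{eq:leak}), some fixed codebook
satisfies
\begin{align}
\sum_{j=1}^K H(S^j|Y_j^n)+\frac1nI(S^K;Z^n)\leq\delta I(X;Z)+o(1)
\label{eq:select}
\end{align}
If user $j$ outputs the most likely value of $S^j$, its error
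probability is at most $H(S^j|Y_j^n)$. Indeed, the largest probability
$q$ of a distribution with entropy $H$ satisfies
$1-q\leq\log(1/q)\leq H$. Letting $\delta$ tend to zero slowly enough
with $n$ completes the achievability proof.

\subsubsection{Converse}

Consider a sequence of codes for an achievable tuple. We merge $W_0$
into $W_1$, write $R_1$ for $R_0+R_1$, and set $W^k=(W_1,\ldots,W_k)$.
We also let $Y_k$ stand for $(Y_1,\ldots,Y_k)$. By
(\ref{eq:degraded}), this changes no $J_k$, and it makes $Y_k$ a
function of $Y_{k+1}$.

Let $T$ be uniform on $\{1,\ldots,n\}$ and independent of everything
else, and let $X,Y_k,Z$ be the symbols at time $T$. Define
\begin{align}
V_k=(T,W^k,Y_{k+1}^{T-1},Z_{T+1}^n),\quad 0\leq k<K,\qquad
V_K=(V_{K-1},W_K,X)
\end{align}
For $k\geq1$, the variable $V_k$ determines $V_{k-1}$ and $W_k$. Since
the channel is memoryless, it follows that
$V_0\rightarrow\cdots\rightarrow V_K\rightarrow X\rightarrow
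(Y_1,\ldots,Y_K,Z)$.

Fix $k$, and exchange the eavesdropper's symbols for those of user $k$
one at a time:
\begin{align}
h_i=H(W_k|W^{k-1},Y_k^{i},Z_{i+1}^n),\qquad i=0,\ldots,n
\end{align}
Secrecy gives $h_0\geq nR_k-o(n)$, and Fano's inequality gives
$h_n=o(n)$. The entropies $h_{i-1}$ and $h_i$ have the common
conditioning $(W^{k-1},Y_k^{i-1},Z_{i+1}^n)$, to which the first adds
$Z_i$ and the second adds $Y_{k,i}$. This common part is $V_{k-1}$ on
the event $T=i$. Hence,
\begin{align}
R_k-o(1)\leq\frac1n\sum_{i=1}^n(h_{i-1}-h_i)
=J_k(W_k|V_{k-1})\leq J_k(V_k|V_{k-1}) \label{eq:converse}
\end{align}
where the last step is (\ref{eq:J}).

Take $U_k=V_k$ for $1\leq k<K$. Replacing $V_K$ by $X$ changes nothing
in the last term of (\ref{eq:converse}), by the Markov chain. Replacing
$V_0$ by a constant cannot decrease it, since
$J_1(V_1|V_0)=J_1(V_1)-J_1(V_0)$. Thus, $R_k\leq b_k+o(1)$ for every
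$k$, and summing gives (\ref{eq:region}) up to $o(1)$.

It remains to check that the union in the theorem is closed. This
routine step is implicit in \cite{EU}. Given any chain, include
$U_{k-1}$ in $U_k$ for $k<K$. For $k=1,\ldots,K-1$ in turn, and for
each value of $U_{k-1}$, use Carath\'eodory's theorem to reweight the
conditional distribution of $U_k$ onto at most $|\mathcal{X}|+K$
points, preserving the averages of
\begin{align}
p(x|u_k),\qquad J_k(X|U_k=u_k),\qquad
J_j(U_j|U_{j-1},U_k=u_k),\quad j>k
\end{align}
The first preserves $b_j$ for $j<k$. The first two preserve
$b_k=J_k(X|U_{k-1})-J_k(X|U_k)$, and the others preserve $b_j$ for
$j>k$. Alphabets of size $|\mathcal{U}_k|\leq(|\mathcal{X}|+K)^k$
therefore suffice. By continuity, the set of vectors
$(b_1,\ldots,b_K)$ is compact, which completes the proof.

\subsection{Proof of Corollary~\ref{cor:degraded}}
\label{app:cor}

The chain $(U_{k-1},U_k)\rightarrow Y_k\rightarrow Z$ gives
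$I(U_k;Y_k|U_{k-1})=I(U_k;Y_k,Z|U_{k-1})$. Substituting in
(\ref{eq:b}), we get $b_k=I(U_k;Y_k|U_{k-1},Z)$.

\section{Proof of Theorem~\ref{thm:parallel}}
\label{app:parallel}

\subsection{Achievability}

Fix a distribution and a triple satisfying (\ref{eq:pregion}). For each
$l\in\cG_j$, enlarge $U_l$ by an independent coin that shows heads with
probability $\theta_j$, and also by $X_l$ if the coin shows heads. We
mark the new quantities with a hat. Then
$\hat c_j=(1-\theta_j)c_j$. Moreover, $\hat a_j+\hat c_j\geq a_j+c_j$,
because
\begin{align}
a_j+c_j=\sum_{l\in\cG_j}I(X_l;Y_{jl}|Z_l)
+\sum_{l\in\cG_{j'}}I(U_l;Y_{jl}|Z_l)
\end{align}
Choose $\theta_j$ so that $\hat c_j=\min\{c_j,R_j\}$, and move a part
of $W_j$ of rate $R_j-\hat c_j$ into the common message. By
(\ref{eq:pregion}), the new common rate $\hat R_0$ satisfies
\begin{align}
\hat R_0+\hat c_j=R_0+R_j+[R_{j'}-c_{j'}]^+
\leq a_j+c_j\leq\hat a_j+\hat c_j,\qquad j=1,2
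\end{align}
Thus, it suffices to achieve $(\min\{a_1,a_2\},c_1,c_2)$ for an
arbitrary product distribution.

Let $U,X,Y_j,Z$ collect the variables of all sub-channels, and let
$X_{[j]}=(X_l)_{l\in\cG_j}$. Put $r_0=I(U;Z)$ and
$r_j=I(X_{[j]};Z|U)$. Independence and degradedness give
\begin{align}
a_j+r_0=I(U;Y_j),\qquad c_j+r_j=I(X_{[j]};Y_j|U),\qquad
r_0+r_1+r_2=I(X;Z) \label{eq:prates}
\end{align}
Let the lengths of the indices $S_0,S_1,S_2,D_0,D_1,D_2$ be
$(1-\delta)n$ times $\min\{a_1,a_2\}$, $c_1$, $c_2$, $r_0$, $r_1$,
$r_2$, respectively, rounded down. Draw independent i.i.d.\ words $u^n$
indexed by $(S_0,D_0)$. For each such word and each $j$, independently
draw children $x_{[j]}^n$ from $\prod_i p(x_{[j],i}|u_i)$, indexed by
$(S_j,D_j)$. Send the two selected children. The transmitted words are
i.i.d.\ with the fixed distribution, since $X_{[1]}$ and $X_{[2]}$ are
independent given $U$.

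Apply Lemma~\ref{lem:list} as in Appendix~\ref{app:main}, first with
$A$ constant and $B=U$, and then with $A=U$ and $B=X_{[j]}$. By
(\ref{eq:prates}), the choices $V=Y_j$ and $V=Z$ give
\begin{align}
H(S_0,S_j|Y_j^n,\cC)\rightarrow0,\qquad
H(D_0,D_1,D_2|S_0,S_1,S_2,Z^n,\cC)\rightarrow0
\end{align}
As in (\ref{eq:leak}), the leakage is at most $\delta nI(X;Z)+O(1)$. We
place the messages, at any fraction $\gamma<1-\delta$ of the target
rates, in $S_0,S_1,S_2$. Selecting a codebook as in (\ref{eq:select})
and letting $\delta\rightarrow0$ completes the argument.

\subsection{Converse}

A position $t=(l,i)$ is the $i$th use of sub-channel $l$. Order the
positions arbitrarily, and let $\cT_j$ be the set of those with
$l\in\cG_j$. Let $Y_t^+$ and $Y_t^-$ be the outputs of the stronger and
the weaker user at $t$. By (\ref{eq:parallel}), we may include $Z_t$ in
$Y_t^-$, and $Y_t^-$ in $Y_t^+$, without changing $a_j$ or $c_j$. Let
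$\bZ$ and $\bY^-$ collect these outputs over all positions, and let
$\bY^-_{\setminus t}$ omit position $t$. Let $\bY^+_{j,<t}$ collect the
stronger outputs at the positions of $\cT_j$ before $t$. Define
\begin{align}
U_t=(W_0,W_{j'},\bY^-_{\setminus t},\bY^+_{j,<t}),\qquad t\in\cT_j
\end{align}
Given $X_t$, the outputs at $t$ are independent of $U_t$ and the
messages.

For a collection $\Omega$ of messages with total rate $R_\Omega$,
secrecy and the chain rule give
\begin{align}
nR_\Omega-o(n)\leq I(\Omega;\bY^-|\bZ)+H(\Omega|\bY^-)
\leq\sum_t I(\Omega,\bY^-_{\setminus t};Y_t^-|Z_t)+H(\Omega|\bY^-)
\label{eq:p1}
\end{align}
If user $j$ decodes $\Omega$, then for any collection $\Omega'$ of
messages, Fano's inequality gives
\begin{align}
H(\Omega|\Omega',\bY^-)\leq
\sum_{t\in\cT_j}I(\Omega;Y_t^+|\Omega',\bY^-,\bY^+_{j,<t})+o(n)
\label{eq:p2}
\end{align}
We combine these bounds in three ways.

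First, let $\Omega=W_0$, and use (\ref{eq:p2}) for user $j$ with
$\Omega'$ empty. A position in $\cT_{j'}$ contributes at most
$I(U_t;Y_t^-|Z_t)$. A position in $\cT_j$ contributes at most
\begin{align}
I(U_t;Y_t^-|Z_t)+I(U_t;Y_t^+|Y_t^-)=I(U_t;Y_t^+|Z_t)
\end{align}

Secondly, let $\Omega=(W_0,W_j)$, again with $\Omega'$ empty. A
position in $\cT_{j'}$ still contributes at most $I(U_t;Y_t^-|Z_t)$,
because there $U_t$ contains $\Omega$. A position in $\cT_j$
contributes at most
\begin{align}
I(X_t;Y_t^-|Z_t)+I(X_t;Y_t^+|Y_t^-)=I(X_t;Y_t^+|Z_t) \label{eq:p3}
\end{align}

Finally, let $\Omega=(W_0,W_1,W_2)$. Write $H(\Omega|\bY^-)$ as
$H(W_0,W_j|\bY^-)+H(W_{j'}|W_0,W_j,\bY^-)$, and apply (\ref{eq:p2}) to
each term. A position in $\cT_j$ contributes at most (\ref{eq:p3}). A
position in $\cT_{j'}$ contributes at most
\begin{align}
I(X_t;Y_t^-|Z_t)+I(X_t;Y_t^+|U_t,Y_t^-)
=I(U_t;Y_t^-|Z_t)+I(X_t;Y_t^+|U_t,Z_t)
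\end{align}

Now let $T$ be an independent uniform time, and set
$U_l=(T,U_{(l,T)})$ and $X_l=X_{(l,T)}$. The average over time of each
term above is at most the corresponding term for $(U_l,X_l)$. The three
cases thus give the three bounds in (\ref{eq:pregion}), up to $o(1)$.
These bounds depend only on the marginals $p(u_l,x_l)$, so the pairs
$(U_l,X_l)$ may be taken independent. By Carath\'eodory's theorem,
$|\mathcal{X}_l|+2$ values of $U_l$ suffice to preserve $p(x_l)$,
$H(Y_{1l}|U_l,Z_l)$ and $H(Y_{2l}|U_l,Z_l)$, which determine $a_j$ and
$c_j$. The region is therefore closed, and the converse follows.

\begin{thebibliography}{99}

\bibitem{Wyner}
A.~D. Wyner. The wire-tap channel.
\emph{Bell Syst. Tech. J.}, 54(8):1355--1387, 1975.

\bibitem{CK}
I.~Csisz\'ar and J.~K\"orner. Broadcast channels with confidential
messages. \emph{IEEE Trans. Inf. Theory}, 24(3):339--348, 1978.

\bibitem{EU}
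E.~Ekrem and S.~Ulukus. Secrecy capacity of a class of broadcast
channels with an eavesdropper. \emph{EURASIP J. Wireless Commun.
Netw.}, article 824235, 2009. Theorem numbers refer to arXiv:0812.0319.

\bibitem{BMK}
G.~Bagherikaram, A.~S. Motahari, and A.~K. Khandani. Secrecy rate
region of the broadcast channel with an eavesdropper. arXiv:0910.3658.

\bibitem{CW}
L.-C. Choo and K.-K. Wong. The $K$-receiver broadcast channel with
confidential messages. arXiv:0812.3873.

\bibitem{BP}
M.~Benammar and P.~Piantanida. Secrecy capacity region of some classes
of wiretap broadcast channels. arXiv:1407.5572.

\bibitem{MSB}
A.~S. Mansour, R.~F. Schaefer, and H.~Boche. The individual secrecy
capacity of degraded multi-receiver wiretap broadcast channels. In
\emph{Proc. IEEE Int. Conf. Commun.}, 2015.

\bibitem{Kramer}
G.~Kramer. Teaching IT: An identity for the Gelfand--Pinsker converse.
\emph{IEEE Inf. Theory Soc. Newsletter}, 61(4), 2011.

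\bibitem{HK}
J.~Hou and G.~Kramer. Effective secrecy: Reliability, confusion and
stealth. In \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2014.
arXiv:1311.1411.

\bibitem{YAG}
M.~H. Yassaee, M.~R. Aref, and A.~Gohari. A technique for deriving
one-shot achievability results in network information theory.
arXiv:1303.0696.

\bibitem{Hayashi}
M.~Hayashi. General nonasymptotic and asymptotic formulas in channel
resolvability and identification capacity and their application to the
wiretap channel. \emph{IEEE Trans. Inf. Theory}, 52(4):1562--1575,
2006.

\bibitem{KL}
A.~Khisti and T.~Liu. Private broadcasting over independent parallel
channels. arXiv:1212.6930.

\bibitem{ElGamal}
A.~El~Gamal. Capacity of the product and sum of two unmatched broadcast
channels. \emph{Probl. Inf. Transm.}, 16(1), 1980.

\end{thebibliography}
\end{document}
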